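# Lemke–Howson Paths in Random Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lemke–Howson algorithm can need exponentially many pivots to find a Nash equilibrium of a two-player game. We prove that, averaged over all combinatorial types of nondegenerate $m\times n$ games, it makes at most $1+2mn/(m+n)$ pivots. The same bound holds whenever the constraints of the two best-response polytopes are exchangeable, as in the counterparts of the classical random models for linear programming. For square games the bound equals $n+1$, and it is attained. Our argument also gives linear averages for symmetric equilibria and for Thomason's algorithm on random cubic graphs. It covers independent payoff entries only when one player has two actions.

**Keywords:** Lemke–Howson Algorithm, Random Games, Average-Case Complexity

## 1. Introduction

**1.1. Overview.** The algorithm of Lemke and Howson (1964) is the classical method for finding a Nash equilibrium of a two-player game. It starts from an artificial profile in which nothing is played and relaxes the equilibrium condition for one action. It then follows a uniquely determined sequence of pivots until that condition holds again. Savani and von Stengel (2006) constructed games in which this sequence is exponentially long, whichever action is chosen. In simulations, however, the algorithm is fast.

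The simplex method presented a similar contrast, which was explained in the 1980s by polynomial bounds on its expected number of pivots. Is the Lemke–Howson algorithm also polynomial on average? To our knowledge, no such bound has been proved for any distribution that gives positive probability to every type of game.

The question requires a notion of average. A run of the algorithm depends only on the *combinatorial type* of the game, which records the actions that can be unused or optimal together. Each game size has finitely many types, and they play the role that permutations play in the analysis of sorting.

We show that, averaged over all types of $m\times n$ games and over the initial action, the number of pivots is at most
$$1+\frac{2mn}{m+n}.$$
This is linear in the smaller action set, however large the other one is. Furthermore, in all but a fraction $2mn/t$ of the types, *every* initial action leads to an equilibrium within $t$ pivots.

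The result is not special to the uniform distribution. A game can be described by two polytopes, a starting vertex in each, and a matching of their constraints. Our bound holds for any distribution of the polytopes, provided that the starting vertices and the matching are uniformly random. In particular, it holds for the polytopes that underlie the exponential examples, and for polytopes with independent random facets. Within this class of distributions, the bound for square games is exactly optimal.

Why might the problem be harder than its linear-programming counterpart? The algorithm improves no objective function, and it returns many times to constraints that it has already examined. One could count all the points that it might visit. But most of these may lie on paths joining equilibria that it never reaches.

Our argument uses these other paths. After a change of coordinates, any equilibrium becomes the artificial starting point of another game. Under our assumption the two games are equally likely, so the path that the algorithm follows is, on average, as long as any other. Its expected length is then controlled by the *ratio* of interior points to endpoints. Both counts may be huge, but their ratio can be computed exactly.

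Games with independent payoff entries generally lack this symmetry. Our theorem applies to them when one player has two actions. For larger games of that kind, the question remains open.

**1.2. Literature Review.** The description of the algorithm by labels is due to Shapley (1974), and von Stengel (2002) provides a survey. Morris (1994) found exponentially long paths on a single labeled polytope, and Savani and von Stengel (2006, 2016) found them for games. Goldberg, Papadimitriou, and Savani (2013) show that computing the algorithm's output is PSPACE-complete. Chen, Deng, and Teng (2009) rule out a polynomial smoothed bound under payoff perturbations, unless PPAD has randomized polynomial-time algorithms.

Evidence on the algorithm's average behavior has been experimental; see Codenotti, De Rossi, and Pagan (2008). Rigorous results for random games concern other methods, which search for equilibria of a special form. Bárány, Vempala, and Vetta (2007) obtain polynomial time with high probability for Gaussian or uniform payoffs. Collevecchio, Lugosi, Vetta, and Zhang (2025) obtain polynomial expected time for most random win-lose games.

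Our random models follow the probabilistic analysis of the simplex method by Borgwardt (1982), Smale (1983), Adler (1983), Haimovich (1983), and Adler and Megiddo (1985). From Adler and Haimovich we take the idea of averaging over symmetries of an otherwise arbitrary instance. Closest to us is Todd (1986), who proves a quadratic bound for a lexicographic version of Lemke's algorithm on sign-invariant complementarity problems. That algorithm may stop without a solution, and the problems that come from games are not sign-invariant.

The passage from a ratio of counts to an expected length is a finite form of the return-time argument of Kac (1947). Ickstadt, Theobald, and von Stengel (2026) remark on the connection between long paths and large numbers of equilibria. Our proof uses a quantitative version of that connection.

## 2. The Model

**2.1. Games and Their Types.** Row has $m$ actions and Column has $n$. Their payoffs are given by $m\times n$ matrices $A$ and $B$. Let $N=m+n$ and $[N]=\{1,\ldots,N\}$. Row's actions carry the *labels* $I_0=\{1,\ldots,m\}$, and Column's carry the labels $J_0=\{m+1,\ldots,N\}$. The best-response cones are
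$$\{(x,v)\in\mathbb R^{m+1}: x\ge 0,\ B^{\top}x\le v\mathbf 1\}\quad\text{and}\quad\{(y,u)\in\mathbb R^{n+1}: Ay\le u\mathbf 1,\ y\ge 0\}.$$
Each has $N$ inequalities, labeled in the order written. Their cross-sections are the usual best-response polytopes.

More generally, let $d<N$ and consider a cone $\{\xi\in\mathbb R^{d+1}: g_\ell\cdot\xi\ge0\text{ for }\ell\in[N]\}$. The labels of a point are the indices of the inequalities that are tight at it. The cone is *simple* if no nonzero point has more than $d$ labels. Its *shape* is the family of all $d$-element sets that occur as label sets of nonzero points. These sets correspond to the vertices of the polytope. We call the shape of a nonzero simple cone a *$d$-shape*.

A game is *nondegenerate* if both of its cones are simple. Equivalently, no mixed strategy has more pure best responses than the size of its support. The *type* of such a game is the pair $(\mathcal P,\mathcal Q)$ of its shapes. The points with $x=0$ and $y=0$ show that $I_0\in\mathcal P$ and $J_0\in\mathcal Q$. We use two standard facts.

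**Lemma 1.**

1. *If $\mathcal P$ is a shape, $I\in\mathcal P$, and $\ell\in I$, then exactly one other member of $\mathcal P$ contains $I\setminus\{\ell\}$.*
2. *If $\mathcal P$ is an $m$-shape containing $I_0$ and $\mathcal Q$ is an $n$-shape containing $J_0$, then $(\mathcal P,\mathcal Q)$ is the type of a nondegenerate game.*

The move described in the first part is the *pivot* that drops $\ell$.

**2.2. The Algorithm.** Throughout, a *pair* consists of an $m$-shape $\mathcal P$ and an $n$-shape $\mathcal Q$. It need not be a type. A *node* is an element $(I,J)\in\mathcal P\times\mathcal Q$. The node is *complete* if $I\cap J=\varnothing$, so that every label appears. It is *almost complete* if $|I\cap J|=1$, so that one label is duplicated and one is missing.

For $k\in[N]$, the *pivot graph* $H_k$ consists of the complete nodes and the almost complete nodes that miss $k$. Two nodes are adjacent if they differ by one pivot, in $\mathcal P$ or in $\mathcal Q$, and the labels retained during that pivot cover $[N]\setminus\{k\}$.

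At a complete node the only permitted pivot drops $k$. At an almost complete node, the duplicated label can be dropped from either side. Hence $H_k$ is a disjoint union of paths and cycles, and the endpoints of its paths are exactly the complete nodes. Let $L_k(I,J)$ be the number of edges in the path that starts at the complete node $(I,J)$.

In a game, $(I_0,J_0)$ is the *artificial equilibrium*. Every other complete node gives a Nash equilibrium once $x$ and $y$ are normalized. The Lemke–Howson algorithm with missing label $k$ follows $H_k$ from the artificial equilibrium. We study
$$L_k=L_k(I_0,J_0)\qquad\text{and}\qquad \bar L=\frac1N\sum_{k=1}^N L_k .$$

**2.3. Random Games.** Permutations of $[N]$ act on shapes by renaming labels. Two pairs $(\mathcal P,\mathcal Q)$ and $(\mathcal P',\mathcal Q')$ have the *same geometry* if $\mathcal P'=\sigma\mathcal P$ and $\mathcal Q'=\tau\mathcal Q$ for some permutations $\sigma$ and $\tau$. That is, the corresponding polytopes are combinatorially equivalent.

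A random game satisfies the **exchangeability assumption** if:

1. it is nondegenerate with probability one; and
2. any two types with the same geometry are equally likely.

The assumption places no restriction on the probabilities of different geometries. The uniform distribution on types clearly satisfies it. Section 5 gives further examples.

## 3. Motivating Example: Permutation Games

Suppose that $A$ and $B$ are independent, uniformly random $n\times n$ permutation matrices. Let $b(i)$ be Column's best response to row $i$, and let $a(j)$ be Row's best response to column $j$. Both polytopes are cubes. In the first, label $i$ is opposite to label $n+b(i)$. In the second, label $n+j$ is opposite to label $a(j)$.

Every pivot replaces a label by its opposite. The algorithm therefore follows the chain of best responses until it returns to the action with which it began.

**Proposition 1.** *Consider a random $n\times n$ permutation game. Then,*

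1. *the exchangeability assumption holds;*
2. *for every label $k$, $L_k$ is uniform on $\{2,4,\ldots,2n\}$, and so $\mathbb E[L_k]=n+1$.*

In this example the algorithm never revisits an action. With other polytopes it may revisit each action exponentially many times, and one might expect a much larger average. In fact, no choice of polytopes gives a larger average than cubes do.

## 4. Arbitrary Polytopes: General Analysis

**4.1. Expected Number of Pivots.** Our main result is the following.

**Theorem 1.** *Consider a random $m\times n$ game that satisfies the exchangeability assumption. Then,*

1. $\mathbb E[\bar L]\le 1+\dfrac{2mn}{m+n}$;
2. *$\mathbb E[L_k]\le 2n+1$ for each of Row's labels, and $\mathbb E[L_k]\le 2m+1$ for each of Column's labels;*
3. *for every integer $t\ge1$, $\Pr\left(\max_k L_k>t\right)\le 2mn/t$.*

By Proposition 1, the first bound is attained whenever $m=n$. A pivot costs $O(mn)$ arithmetic operations. If the missing label belongs to the player with more actions, the algorithm thus finds an exact equilibrium in $O(mn\min\{m,n\})$ expected operations.

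For the uniform distribution on square types, exchanging the players shows that all labels have the same expected path length. Hence each fixed label requires at most $n+1$ pivots on average. By the third part, types with even one exponentially long path form an exponentially small fraction of all types.

**4.2. Structure of Proofs.** We describe the argument here and give the details in the Appendix.

A path with $L$ edges has two endpoints and $L-1$ interior nodes. Each almost complete node belongs to exactly one pivot graph. Therefore, every pair satisfies
$$\sum_{(I,J)\text{ complete}}\ \sum_{k=1}^N\big(L_k(I,J)-1\big)\ \le\ 2\cdot\#\{\text{almost complete nodes}\}. \tag{1}$$
The only loss comes from nodes that lie on cycles.

We sum (1) over all pairs, including those that are not types. A *weight* is a nonnegative function $w$ on pairs that sums to one over the types and satisfies
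$$w(\sigma\mathcal P,\sigma\mathcal Q)=w(\mathcal P,\mathcal Q)\quad\text{for every permutation }\sigma .$$
It defines a random type. For an $m$-set $I$ and an $n$-set $J$, let $W(I,J)$ be the total weight of the pairs that have $(I,J)$ as a node. By symmetry, $W(I,J)$ depends only on $|I\cap J|$. It equals one when $I$ and $J$ are disjoint. Let $W_1$ be its value when $|I\cap J|=1$.

**Proposition 2.** *For the random type defined by any weight,*
$$\sum_{k=1}^N\mathbb E[L_k-1]\le 2mn\,W_1 .$$
*Equality holds if and only if no pair of positive weight has a cycle in any of its pivot graphs.*

Intuitively, there are $\binom Nm$ candidates for a complete node. Each can be renamed $(I_0,J_0)$, so each contributes exactly as much as the artificial equilibrium. There are only $mn$ times as many candidates for an almost complete node.

It remains to evaluate $W_1$. Suppose that a node misses $k$ and duplicates $\ell$. Exchanging the names $k$ and $\ell$ in $\mathcal Q$ alone makes that node complete. This exchange preserves the geometry, so the exchangeability assumption gives $W_1=1$.

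The same exchange shows what long paths imply in a fixed game. If $L_k=L$, then at least $(L-1)/(N-1)$ interior nodes of the path share a duplicated label. A single exchange makes all of them complete. Every game with an exponentially long path is thus one exchange of labels away from a pair with exponentially many complete nodes.

## 5. Alternative Distributional Assumptions

**5.1. Random Polytopes.** Random linear programs are often generated by drawing their constraints. We can generate games in the same way.

Let $(g_1,\ldots,g_N)$ and $(h_1,\ldots,h_N)$ be independent lists of random vectors, in $\mathbb R^{m+1}$ and $\mathbb R^{n+1}$ respectively. Suppose that each list is exchangeable and defines a simple cone with probability one. Condition on the event, assumed to have positive probability, that the first shape contains $I_0$ and the second contains $J_0$. Lemma 1 converts the result into a game, which we call a *random polytope game*.

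This construction includes the following cases.

- **Fixed polytopes.** List the facets of two given simple polytopes in random order. The dual cyclic polytopes used by Savani and von Stengel (2006) are one example.
- **Borgwardt's model.** Take polytopes $\{z: a_\ell\cdot z\le 1\text{ for all }\ell\}$, with the $a_\ell$ drawn independently from a common density, conditional on boundedness. Rotational symmetry is not needed.
- **The sign-invariant model.** Take fixed vectors in general position, list them in random order, and give them independent random signs.

For Gaussian constraints, the conditioning can be carried out explicitly.

**Proposition 3.**

1. *Every random polytope game satisfies the exchangeability assumption.*
2. *Let $X$ and $Z$ be standard Gaussian matrices of sizes $m\times(m+1)$ and $m\times n$, and let $\beta_1,\ldots,\beta_n$ be standard Gaussian variables, all independent. Set*
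$$B=(XX^\top)^{-1/2}\,Z\,\operatorname{diag}\big(1/|\beta_1|,\ldots,1/|\beta_n|\big).$$
*Draw $A^\top$ independently in the same way, with $m$ and $n$ exchanged. Then $(A,B)$ satisfies the exchangeability assumption.*

In the second part, payoffs are Gaussian with a random covariance across the opponent's actions and a random scale for each of the player's own actions.

**5.2. Approximate Exchangeability.** Our argument compares only pairs that differ by one exchange of labels. It therefore tolerates distributions that are far from exchangeable, as long as a single exchange has a limited effect.

**Proposition 4.** *Suppose that a weight satisfies $w(\mathcal P,\mathcal Q)\le K\,w(\mathcal P,\tau\mathcal Q)$ for every pair and every transposition $\tau$. Then,*
$$\mathbb E[\bar L]\le 1+\frac{2Kmn}{m+n}.$$

For example, fix any type and any $\theta\in(0,1]$. Let $r(\mathcal P,\mathcal Q)$ be the least number of exchanges in $\mathcal Q$ needed to reach that type, up to a common renaming of labels. Take $w$ proportional to $\theta^{r}$, and zero if the type cannot be reached. The proposition then applies with $K=1/\theta$. Note that the resulting random type favors labelings with many complete nodes, since each such node can serve as the starting point.

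**5.3. Independent Payoffs.** With independent and identically distributed entries, each payoff matrix is invariant under permutations of its rows and of its columns. This makes the matching of constraints uniform, but it does not make the artificial equilibrium a typical vertex. The distinction disappears when all vertices of a polytope are alike.

**Proposition 5.** *A $2\times n$ game whose payoffs are drawn independently from a common density satisfies the exchangeability assumption. In particular, $\mathbb E[\bar L]<5$ for every $n$.*

This argument does not extend to general sizes. Indeed, Codenotti, De Rossi, and Pagan (2008) report about 27 pivots on average for $20\times20$ games with uniform entries, whereas exchangeability would allow at most 21. We do not prove a polynomial bound for that model.

## 6. Symmetric Equilibria and Hamiltonian Cycles

The comparison between endpoints and interior nodes applies to other path-following algorithms. We give two examples.

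Consider first a symmetric $n\times n$ game $(C,C^\top)$. It is described by the single cone $\{(x,v): x\ge0,\ Cx\le v\mathbf 1\}$, in which labels $i$ and $n+i$ are *partners*. A member of its shape is complete if it contains one label from each partnership. Complete members other than $[n]$ give symmetric equilibria.

The symmetric version of the algorithm starts at $[n]$ and drops a label $k$. It then repeatedly drops the partner of the label that it has just acquired, until it acquires $k$ or $n+k$. Let $L^{\rm sym}_k$ be the number of pivots.

**Theorem 2.** *Consider a random nondegenerate symmetric $n\times n$ game. Suppose that any two shapes that contain $[n]$ and differ by a permutation of $[2n]$ are equally likely. Then, for every $k\in[n]$,*
$$\mathbb E\big[L^{\rm sym}_k\big]\le\frac{n+1}{2}.$$
*Equality holds when $C$ is a uniformly random permutation matrix.*

Our second example is the algorithm of Thomason (1978), which turns one Hamiltonian cycle of a cubic graph into another. It moves among Hamiltonian paths $v_1v_2\cdots v_n$ with a fixed first edge. If $v_n$ is adjacent to $v_i$ for some $2\le i\le n-2$, a *rotation* produces the path $v_1\cdots v_iv_nv_{n-1}\cdots v_{i+1}$. The algorithm opens the given cycle and keeps rotating, never undoing its previous step, until the last vertex is again adjacent to $v_1$.

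This can take exponentially many rotations (Krawczyk, 1999; Cameron, 2001). A linear bound is known for cubic bipartite Pfaffian graphs (Björklund, Kaski, and Nederlof, 2024). Here, the uniform distribution on inputs already has the symmetry that we need.

**Theorem 3.** *Let $n\ge4$ be even, and draw a uniformly random simple cubic graph on $[n]$ that contains the cycle $1,2,\ldots,n$. Started from the path $1,2,\ldots,n$, Thomason's algorithm makes at most $2n-7$ rotations in expectation.*

## 7. Conclusions

Averaged over combinatorial types, the Lemke–Howson algorithm is linear in the smaller number of actions. The same is true for every choice of best-response polytopes, once the starting vertices and the labels are random. Exponential running times therefore require a special alignment of the two polytopes with each other and with the starting point. It remains to determine whether independent payoff entries also give a polynomial average.

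## Appendix – Proofs

**Proof of Lemma 1.**

1. Let $\mathcal C\subset\mathbb R^{d+1}$ be a simple cone with shape $\mathcal P$. It is pointed, since a nonzero point of its lineality space would have all $N>d$ labels. For $S\subset[N]$, let $F_S$ be the face on which the inequalities in $S$ are tight.

   The vectors $g_\ell$ that are tight on an extreme ray have rank $d$, and there are at most $d$ of them. Hence there are exactly $d$, and they are linearly independent. Conversely, if $I\in\mathcal P$, the nonzero face $F_I$ contains an extreme ray, whose label set must be $I$. Thus the members of $\mathcal P$ correspond bijectively to the extreme rays.

   Let $\xi$ span $F_I$. By independence, the equations in $I\setminus\{\ell\}$ define a plane, and this plane contains a vector $\zeta$ with $g_\ell\cdot\zeta>0$. For small $\varepsilon>0$, we have $\xi+\varepsilon\zeta\in\mathcal C$. So $F_{I\setminus\{\ell\}}$ is a pointed two-dimensional cone, and it has exactly two extreme rays.

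2. Take a simple cone with shape $\mathcal P$, and let $\xi_0$ span the ray with labels $I_0$. Choose a linear functional $v$ with $v(\xi_0)=1$, and put $x_i=g_i\cdot\xi$ for $i\le m$. Then $(x,v)$ is a system of linear coordinates. In these coordinates,
$$g_{m+j}\cdot\xi=\beta_jv-\sum_{i=1}^m c_{ij}x_i,\qquad\text{where }\beta_j=g_{m+j}\cdot\xi_0>0 .$$
The cone is therefore the best-response cone of the matrix $B_{ij}=c_{ij}/\beta_j$. The matrix $A$ is obtained from $\mathcal Q$ in the same way. ∎

**Proof of Proposition 1.**

1. The first cone is $\{(x,v): 0\le x_i\le v\text{ for all }i\}$. It is simple, and its cross-section is a cube. The same holds for the second cone.

   A cube shape is determined by a partition of $[2n]$ into opposite labels. It contains $I_0$, or equivalently $J_0$, exactly when each of Row's labels is opposite to one of Column's. These partitions correspond bijectively to permutation matrices. Hence all $(n!)^2$ types with this geometry are equally likely.

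2. Starting from Row's label $k$, the algorithm acquires the labels $n+b(k)$, $a(b(k))$, $n+b(a(b(k)))$, and so on, until it acquires $k$. Thus $L_k$ is twice the length of the cycle through $k$ of the uniform permutation $a\circ b$. That length is uniform on $[n]$. For Column's labels, use $b\circ a$. ∎

**Proof of Proposition 2.** Multiply (1) by $w(\mathcal P,\mathcal Q)$ and sum over the finitely many pairs. We evaluate the two sides separately.

For the left side, fix an $m$-set $I$, let $J=[N]\setminus I$, and choose a permutation $\sigma$ with $\sigma I=I_0$. Then $\sigma J=J_0$. By Lemma 1, the map
$$(\mathcal P,\mathcal Q)\mapsto(\sigma\mathcal P,\sigma\mathcal Q)$$
is a bijection from the pairs that have $(I,J)$ as a node onto the types. It preserves weights. It also carries the graph $H_k$ isomorphically onto the graph $H_{\sigma(k)}$ of the image, and sends $(I,J)$ to $(I_0,J_0)$.

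The total contribution of $(I,J)$ is therefore $\sum_k\mathbb E[L_k-1]$. Summing over $I$, the left side equals
$$\binom Nm\sum_{k=1}^N\mathbb E[L_k-1].$$

For the right side, sets $I$ and $J$ with $|I\cap J|=1$ are specified by $I$, a duplicated label in $I$, and a missing label outside $I$. There are $\binom Nm mn$ choices, and each occurs as a node in pairs of total weight $W_1$. The right side therefore equals
$$2\binom Nm mn\,W_1 .$$

Dividing by $\binom Nm$ gives the inequality. The condition for equality follows because (1) is an equality exactly when the pivot graphs have no cycles. ∎

**Proof of Theorem 1.** Shapes are nonempty, so by Lemma 1 every pair has the same geometry as some type. Define $w(\mathcal P,\mathcal Q)$ as the probability of that type. By the exchangeability assumption, this does not depend on which type is chosen. The function $w$ is a weight that defines the given random type, and
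$$w(\mathcal P,\tau\mathcal Q)=w(\mathcal P,\mathcal Q)\quad\text{for every permutation }\tau .$$

Suppose that $(I,J)$ misses $k$ and duplicates $\ell$, and let $\tau$ transpose $k$ and $\ell$. Then $\tau J=[N]\setminus I$. Substituting $\tau\mathcal Q$ for $\mathcal Q$ gives $W_1=W(I,J)=W(I,\tau J)=1$. By Proposition 2,
$$\sum_{k=1}^N\mathbb E[L_k-1]\le 2mn. \tag{2}$$

1. Divide (2) by $N$.

2. A permutation $\sigma$ that preserves $I_0$ maps each type to an equally likely type, and it takes $L_k$ to $L_{\sigma(k)}$. Hence the $m$ terms of (2) that belong to Row are equal, and so are the $n$ terms that belong to Column. All terms are nonnegative. Each of Row's terms is thus at most $2n$, and each of Column's is at most $2m$.

3. If $\max_kL_k>t$, then $\sum_k(L_k-1)\ge t$. Apply Markov's inequality and (2). ∎

**Proof of Proposition 3.**

1. Let $p(\mathcal P)$ and $q(\mathcal Q)$ be the probabilities of the two shapes before conditioning. Since the lists are exchangeable, $p$ and $q$ are invariant under permutations of labels. After conditioning, the probability of a type $(\mathcal P,\mathcal Q)$ is proportional to $p(\mathcal P)q(\mathcal Q)$. It therefore depends only on the geometry.

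2. Let $g_1,\ldots,g_N$ be independent standard Gaussian vectors in $\mathbb R^{m+1}$. Almost surely, any $m+1$ of them are linearly independent, so their cone is simple. Let $X$ have rows $g_1,\ldots,g_m$. Put $M=XX^\top$, and let $\xi_0$ be a unit vector in the kernel of $X$, chosen as a function of $X$.

   In the coordinates $x=X\xi$ and $v=\xi_0\cdot\xi$, we have $\xi=X^\top M^{-1}x+v\xi_0$. Therefore,
$$g_{m+j}\cdot\xi=\beta_jv-(M^{-1/2}z_j)\cdot x,\qquad\text{where }\beta_j=g_{m+j}\cdot\xi_0,\quad z_j=-M^{-1/2}Xg_{m+j}.$$
The rows of $M^{-1/2}X$, together with $\xi_0$, form an orthonormal basis. Hence the vectors $(z_j,\beta_j)$ are independent standard Gaussian vectors, and they are independent of $X$.

   The shape contains $I_0$ exactly when all $\beta_j$ have the same sign. This event is independent of $X$, the $z_j$, and the $|\beta_j|$. On this event, after replacing $v$ by $-v$ if necessary, the cone is the best-response cone of the matrix with columns $M^{-1/2}z_j/|\beta_j|$. This is the stated matrix $B$. The same argument applies to $A^\top$, and the first part completes the proof. ∎

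**Proof of Proposition 4.** Suppose that $(I,J)$ misses $k$ and duplicates $\ell$, and let $\tau$ transpose these labels. Then,
$$W_1=\sum_{\mathcal P\ni I,\ \mathcal Q\ni J}w(\mathcal P,\mathcal Q)\le K\sum_{\mathcal P\ni I,\ \mathcal Q\ni J}w(\mathcal P,\tau\mathcal Q)=K\,W(I,\tau J)=K.$$
The claim follows from Proposition 2. ∎

**Proof of Proposition 5.** Degenerate games have Lebesgue measure zero, so the game is almost surely nondegenerate. Its first polytope is a polygon. Its second is a simple $n$-dimensional polytope with at most $n+2$ facets. Every such polytope is combinatorially a simplex or a product of two simplices (Grünbaum, 2003, Section 6.1, in dual form). In all these cases, the permutations of labels that preserve the shape act transitively on its members.

Suppose that $\mathcal P$ and $\sigma\mathcal P$ both contain $I_0$. Then $\sigma^{-1}I_0\in\mathcal P$, so some permutation $\alpha$ satisfies $\alpha\mathcal P=\mathcal P$ and $\alpha I_0=\sigma^{-1}I_0$. The permutation $\sigma\alpha$ preserves $I_0$ and takes $\mathcal P$ to $\sigma\mathcal P$. It corresponds to permuting the rows and the columns of $B$, which leaves the distribution of $B$ unchanged. Thus $\mathcal P$ and $\sigma\mathcal P$ are equally likely.

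The same reasoning applies to $\mathcal Q$. Since $A$ and $B$ are independent, the exchangeability assumption holds. Theorem 1 gives $\mathbb E[\bar L]\le1+4n/(n+2)<5$. ∎

**Proof of Theorem 2.** Extend the probabilities to a function $w$ on all $n$-shapes that is invariant under permutations of $[2n]$. For each $n$-set $I$, the shapes containing $I$ then have total weight one.

Fix $k$. For a given shape, consider the members that meet every partnership except possibly $\{k,n+k\}$. Join two of them if they differ by a pivot whose retained labels meet all the other $n-1$ partnerships. Complete members have degree one. Every remaining member contains both labels of exactly one partnership, and has degree two. The algorithm follows the path of this graph that starts at $[n]$.

There are $2^n$ possible complete sets. Each can be taken to $[n]$ by exchanging labels within partnerships. These exchanges preserve $w$ and give isomorphisms between the graphs.

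There are $(n-1)2^{n-2}$ possible sets of degree two. We choose the duplicated partnership, and then one label from each of the $n-2$ partnerships that are neither duplicated nor missing. Counting interior nodes from both ends of each path, as in Proposition 2, we get
$$2^n\,\mathbb E\big[L^{\rm sym}_k-1\big]\le 2(n-1)2^{n-2}.$$
This is the stated bound.

If $C$ is a uniform permutation matrix, the hypothesis holds as in Proposition 1. In that case $L_k^{\rm sym}$ is the length of the cycle through $k$, which has mean $(n+1)/2$. ∎

**Proof of Theorem 3.** We first reduce the claim to a ratio of counts and then bound that ratio.

*Step 1. Endpoints and interior nodes.* For a cubic graph on $[n]$, consider the Hamiltonian paths that begin with $1,2$, and join two of them if they differ by a rotation. Rotations are reversible. The last vertex of a path has two edges outside the path, and each gives a rotation unless it leads to vertex $1$. Thus paths that close to a Hamiltonian cycle have degree one, and all others have degree two.

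Among the simple cubic graphs that contain the path $1,2,\ldots,n$, let $c_0$ count those that contain the edge $\{1,n\}$, and let $c_1$ count the rest. Let $R$ be the number of rotations made by the algorithm.

There are $(n-2)!$ orderings of $[n]$ that begin with $1,2$, and they are all equivalent under renaming of vertices. Summing the analogue of (1) over all simple cubic graphs on $[n]$ gives
$$(n-2)!\,c_0\,\mathbb E[R-1]\le 2\,(n-2)!\,c_1 .$$

*Step 2. The ratio.* Take a graph counted by $c_1$. Vertices $1$ and $n$ each have two edges outside the path, and every other vertex has one. These four edges therefore lead to four distinct interior vertices, say $p_1,p_2$ from vertex $1$ and $q_1,q_2$ from vertex $n$.

A path contains no four-cycle, so some $p\in\{p_1,p_2\}$ and $q\in\{q_1,q_2\}$ are not consecutive on the path. They are not otherwise adjacent either, since the only other edge at $p$ leads to $1$. Replace the edges $\{1,p\}$ and $\{q,n\}$ by $\{1,n\}$ and $\{p,q\}$. The result is a simple cubic graph counted by $c_0$.

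The original graph is determined by the new one and the ordered pair $(p,q)$. The new graph has $n/2$ edges outside its cycle, and exactly two of them meet $\{1,n\}$. This leaves $n-4$ possibilities for $(p,q)$. Hence $c_1\le(n-4)c_0$, and
$$\mathbb E[R]\le 1+2(n-4)=2n-7. \qquad ∎$$
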